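\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
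\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The building set of a Lie triple]{The building set of a Lie triple, and the building of its centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any connected reductive group over a non-archimedean local field of odd residual characteristic $p$, and let $\phi\colon\SL_2\to G$ be a homomorphism. We prove that DeBacker's building set of the Lie triple of $\phi$ is the building of the centralizer of $\phi$ whenever the even weights of $\phi$ on the Lie algebra are less than $2p$. This proves a conjecture of J.-J.~Ma. In characteristic zero we show that the condition on weights is also necessary for the identification to hold over all finite extensions, and that for $p\geq 7$ it is necessary over the base field itself. We also find the exact criterion for tamely ramified groups when $p=2$.
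\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over a non-archimedean local field $k$, with integer ring $\R$ and residual characteristic $p$. For large $p$, DeBacker \cite{DeBacker} classified the nilpotent orbits of $G(k)$ on the Lie algebra $\g$ by means of the Bruhat-Tits building $\B(G)$. His classification attaches to a Lie triple $\{Y,H,X\}$ the maximal facets of its \emph{building set}
\[
\B(Y,H,X)=\{x\in\B(G)\mid Y,H,X\in\g_{x,0}\}.
\]
To use it, one needs to know the shape of this set.

Suppose the triple comes from $\phi\colon \SL_2\to G$. For large $p$, the building set is the fixed-point set of $\phi(\SL_2(\R))$ \cite[Corollary 4.5.5]{DeBacker}. Bernstein, Ma, Nevins and Yap \cite[Theorem 6.1]{BMNY} identified this set with the building of the centralizer $G^\phi$ when $G$ is $\GL_n(D)$, $\SL_n(D)$ or a classical group and $p$ is sufficiently large. They also record Ma's conjecture that the same is true of every adjoint semisimple group.

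The first goal of this paper is to prove the conjecture for all reductive groups. The second is to determine exactly which primes are allowed, one triple at a time.

\vspace{12pt}

We now state the results. Let $\g(j)$ be the $j$th weight space of the diagonal torus of $\SL_2$ on $\g$. We call $\phi$ \emph{restricted} if
\[
\g(j)=0\quad\text{for every even } j\geq 2p.
\]
In characteristic zero this just says $\g(2p)=0$. Let $C$ be the identity component of the largest smooth subgroup of $G^\phi$, and let $G^\ev$ be the connected reductive subgroup with Lie algebra $\bigoplus_j\g(2j)$.

When $p$ is odd we make no assumption on $G$. When $p=2$ we assume throughout that
\begin{itemize}
\item[(T)] the adjoint group of $G$ is a product of Weil restrictions of groups that split over tamely ramified extensions.
\end{itemize}
For $p=2$ the following condition, which is automatic in types $A$, $D$ and $E$, also plays a role:
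\begin{itemize}
\item[(S)] each simple factor of $G^\ev_{\bar k}$ on which $\phi$ is nontrivial is simply laced.
\end{itemize}

\begin{maintheorem}[Theorems~\ref{T:fixed} and~\ref{T:building}]
Let $\phi$ be restricted. Then
\[
\B(Y,H,X)=\B(G)^{\phi(\SL_2(\R))}.
\]
If $p$ is odd, or if $p=2$ and \textup{(S)} holds, then $C$ is reductive and there is an equivariant isometry of $\B(C)$ onto this set.
\end{maintheorem}

In characteristic zero the theorem applies to every triple once $p\geq h$, where $h$ is the largest Coxeter number of a simple factor of $G$. For a classical group and odd $p$, it applies whenever the Jordan blocks of $X$ have size at most $p$, however large the rank. In positive characteristic it covers the good $A_1$-subgroups of Seitz \cite{Seitz} and the optimal homomorphisms of McNinch \cite{McNinch05}, whose weights are at most $2p-2$. It therefore contains \cite[Theorem 6.1]{BMNY}.

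Our second result shows that the hypotheses on $\phi$ are the right ones.

\begin{maintheorem}[Theorems~\ref{T:building} and~\ref{T:converse}]
Let $k$ have characteristic zero. The following are equivalent.
\begin{enumerate}[\upshape (i)]
\item Over every finite extension of $k$, the building set is equivariantly isometric to the building of $C$.
\item We have $\g(2p)=0$, and \textup{(S)} holds if $p=2$.
\end{enumerate}
If $p\geq5$ is good for $G$, and so for every $G$ if $p\geq7$, it is enough to require \textup{(i)} over $k$ itself.
\end{maintheorem}

In particular the bound $p\geq h$ is optimal for every quasi-split group, since the principal triple has $\g(2p)\neq0$ when $p<h$.

The proof in \cite{BMNY} uses lattice models of the building, and ours does not. We first trap the building set between two tangent horoballs. We then show that its points give separable orbits over the residue field, and conclude by Hensel's lemma and convexity. For the converse we degenerate a semisimple element of order $p$ to a unipotent element.

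Several ideas come from earlier work. The model for identifying a fixed-point set with a building is the theorem of Prasad and Yu \cite{PY} on finite groups of order prime to $p$. The bound $2p-2$, the integral exponential and the use of good filtrations are from Seitz \cite{Seitz}, and Lemma~\ref{L:unstable} is a relative of Testerman's order formula \cite{Testerman}. McNinch \cite{McNinch21} studied $\SL_2$-homomorphisms over valuation rings and their relation to DeBacker's classification. Our use of instability follows Kempf \cite{Kempf} and Premet \cite{Premet}. For the general link between semistable reduction and minima of invariants on buildings, see \cite{GO}. The approximation step in Section~\ref{S:building} is of the kind used in \cite{DeBacker}.

Some cases are not settled here. We do not treat groups that violate (T) when $p=2$, and we prove the converse only in characteristic zero. The converse also concerns the building set. For unrestricted $\phi$ the fixed-point set of $\phi(\SL_2(\R))$ may or may not be the building of $C$ (Example~\ref{Ex}).

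\vspace{12pt}

Section~\ref{S:notation} fixes notation and gives a criterion for recognizing the building of a subgroup. Section~\ref{S:invariant} constructs a relative invariant on $\g(2)$. In Section~\ref{S:fixed} we show that the building set is a fixed-point set. The separability statement is proved in Section~\ref{S:separable}, the main theorem in Section~\ref{S:building}, and the converse in Section~\ref{S:converse}.

\section{Notation and buildings of subgroups}\label{S:notation}

Let $\lie f$ be the residue field of $k$, and let $\val$ be the valuation with $\val(k^\times)=\Z$.

\subsection{Lie triples}
For a homomorphism $\phi\colon\SL_2\to G$ over any field, set
\[
u(t)=\phi\mat{1&t\\0&1},\quad u^-(t)=\phi\mat{1&0\\t&1},\quad
\lambda(t)=\phi\mat{t&0\\0&t^{-1}},\quad w=\phi\mat{0&1\\-1&0}.
\]
Let $X$, $Y$ and $H$ be the derivatives of $u$, $u^-$ and $\lambda$ at the identity. Computing in $\SL_2$ gives
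\begin{equation}\label{E:sl2}
u(1)=u^-(1)\,w\,u^-(1),\qquad \Ad(u(1))Y=Y+H-X .
\end{equation}
The \emph{weight} of a root $\alpha$ is $\la\alpha,\lambda\ra$, and $\phi$ is \emph{even} if all weights are even. We apply the words even and restricted to arbitrary cocharacters as well.

Let $L$ be the centralizer of $\lambda$, with Lie algebra $\lie l=\g(0)$. Let $P=LU$ and $LU^-$ be the parabolic subgroups of nonnegative and of nonpositive weights, and put $U^\ev=U\cap G^\ev$. We have $\lambda(s)u(t)\lambda(s)^{-1}=u(s^2t)$. It follows that $u(t)\in U^\ev$, and that its coordinates along the roots of weight $2$ are those of $tX$.

\subsection{Buildings}\label{SS:buildings}
All buildings are enlarged, and we refer to \cite{KP,Tits} for the facts recalled here. They are complete CAT(0) spaces. A subscript $E$ denotes the corresponding object over a finite extension $E$ of $k$. For Galois $E/k$ we regard $\B(G)$ as a subset of $\B_E(G)$; it is the whole set of Galois-fixed points when $E/k$ is tame.

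The building $\B(L)$ is the union of the apartments of the maximal split tori containing $\lambda$. It is also the union of all lines parallel to one line $y+\RR\lambda$ in such an apartment. We have $\B(G)=U(k)\B(L)$.

Suppose $G$ is split. Choose a split maximal torus $T$ and a Chevalley basis $\{X_\alpha\}$, with root homomorphisms $x_\alpha$. The apartment of $T$ becomes $X_*(T)\otimes\RR$, and for $z$ in it,
\[
cX_\alpha\in\g_{z,0}\iff x_\alpha(c)\text{ fixes }z\iff \val(c)+\alpha(z)\geq0 .
\]
If $T\subset L$, an element of $U(k)$ fixes $z$ exactly when each of its root coordinates does.

Fix an algebraically closed valued extension $K$ of $k$ with value group $\RR$, valuation ring $\cO$ and residue field $\kappa$. The point $z$ is a translate of the origin under $T(K)$, so it determines a conjugate $\cG_z$ of the Chevalley group scheme over $\cO$. The stabilizer of $z$ in $G(k)$ is $G(k)\cap\cG_z(\cO)$. The Lie algebra of the special fibre is
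\begin{equation}\label{E:graded}
\bar\g\cong\bigoplus_{0\leq r<1}(\g_{z,r}/\g_{z,r+})\otimes_{\lie f}\kappa ,
\end{equation}
compatibly with the adjoint action of $\g_{z,0}$.

We will use the following remark, which holds over any valuation ring with algebraically closed residue field. If $u(\cO)$ and $u^-(\cO)$ lie in $\cG_z(\cO)$, then $\phi$ extends to a homomorphism $\SL_2\to\cG_z$ over $\cO$. Indeed the two root groups generate $\SL_2(\cO)$, and a regular function with integral values on $\SL_2(\cO)$ is integral.

\begin{lemma}\label{L:basechange}
Let $G$ be arbitrary, let $E/k$ be a finite Galois extension splitting $G$, and let $x\in\B(G)$. The condition $X\in\g_{x,0}$ is unchanged on passing to $E$ or to the adjoint group. In particular $\B(Y,H,X)=\B(G)\cap\B_E(Y,H,X)$.
\end{lemma}

\begin{proof}
After an unramified extension $G$ is quasi-split. The point $x$ lies in the apartment of a maximal split torus of $P$, and $X$ lies in the Lie algebra of $U$. So the condition involves only the filtrations of the root spaces. These are the same for the adjoint group, and they are compatible with products and Weil restriction. For tame groups they are compatible with base change.

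The only remaining absolutely simple groups are the trialitarian ones with $p=3$. Their root groups are Weil restrictions of $\mathbb G_a$, filtered by the valuation, so the claim is again immediate. The same applies to $Y$, and $H=[X,Y]$.
\end{proof}

\subsection{Buildings of subgroups}
Let $C$ be any connected reductive $k$-subgroup of $G$. An \emph{identification} of $\B(C)$ with a subset $\Omega\subset\B(G)$ is a $C(k)$-equivariant bijection that is isometric for some normalization of the metric on $\B(C)$. If one exists, we call $\Omega$ \emph{a building of $C$}. A theorem of Landvogt \cite[Theorem 2.2.1]{Landvogt} says that $\B(G)$ always contains a building of $C$.

\begin{lemma}\label{L:minimal}
Let $\Omega\subset\B(G)$ be nonempty, closed, convex and $C(k)$-stable.
\begin{enumerate}[\upshape 1.]
\item The set $\Omega$ is a building of $C$ if and only if it has no proper nonempty closed convex $C(k)$-stable subset.
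\item Any two identifications of $\B(C)$ with $\Omega$ differ by a translation along the maximal split central torus of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A convex function on a Euclidean space that is invariant under a cocompact group of translations is constant. Applying this in each apartment, we see that every convex $C(k)$-invariant function on $\B(C)$ is constant. The distance to a nonempty closed convex stable subset is such a function. This proves the ``only if'' part of the first statement.

Conversely, let $\Omega'$ be a building of $C$ in $\B(G)$. The distance to $\Omega$ is constant on $\Omega'$. By the flat quadrilateral theorem \cite[II.2.11]{BH}, the nearest-point projection $\Omega'\to\Omega$ is an isometric embedding. It is equivariant, so $\Omega$ contains a building of $C$, and the first statement follows.

Two identifications differ by an equivariant bijection of $\B(C)$ that preserves geodesics. Its displacement function is convex and invariant, hence constant. It is therefore a translation of the Euclidean factor of $\B(C)$ \cite[II.6.15]{BH}.
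\end{proof}

By the second statement, an identification is compatible up to central translations with every automorphism of $G$ preserving $C$ and $\Omega$. So in our setting it is equivariant for the possibly disconnected group $G^\phi(k)$. Here that group acts canonically on the reduced building of $C$, and affinely on the central factor.

\section{Exponentials and a relative invariant}\label{S:invariant}

In this section $G$ is a split reductive group scheme over $\Z_{(p)}$, or a base change of one, and $\lambda$ is a cocharacter of a split maximal torus $T$. The first lemma is essentially in \cite[\S5]{Seitz}.

\begin{lemma}\label{L:exp}
Let $\lambda$ be restricted. Then $\exp\colon\lie u^\ev\to U^\ev$ is an $L$-equivariant isomorphism of schemes over $\Z_{(p)}$. If $\phi$ is a homomorphism over a field with cocharacter $\lambda$, then $u(t)=\exp(tX)$, and $G^\phi$ is the stabilizer of $X$ in $L$.
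\end{lemma}

\begin{proof}
A bracket of $p$ elements of $\lie u^\ev$ has even weight at least $2p$, so it vanishes. The terms of degree less than $p$ in the Campbell-Hausdorff series are $p$-integral. Hence $(c_\alpha)\mapsto\log\prod x_\alpha(c_\alpha)$ is defined over $\Z_{(p)}$. It is unitriangular with respect to weights, so it is invertible. Equivariance, and the fact that the group law is given by the Campbell-Hausdorff formula, can be checked over $\mathbb Q$.

By homogeneity, $\log u(t)=\sum_{j=1}^{p-1}t^jX_j$ with $X_j\in\g(2j)$ and $X_1=X$. Let $1<j<p$ and suppose $X_2=\dots=X_{j-1}=0$. The relation $u(s+t)=u(s)u(t)$ gives $(s+t)^jX_j=(s^j+t^j)X_j$, so $X_j=0$.

An element $l\in L$ fixing $X$ therefore centralizes the image of the upper Borel subgroup. The map $g\mapsto\phi(g)l\phi(g)^{-1}$ then factors through $\mathbb P^1$, so it is constant.
\end{proof}

For the rest of the section, $G$ is semisimple and $\lambda$ is nontrivial and even. Put
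\[
(\mu,\nu)=\sum_\alpha\la\alpha,\mu\ra\la\alpha,\nu\ra,\qquad
\chi=\sum_\alpha\la\alpha,\lambda\ra\,\alpha ,
\]
with sums over all roots. Then $\chi$ is a character of $L$, and $\la\chi,\mu\ra=(\lambda,\mu)$.

For $Z\in\g(2)$ and $j\geq1$, let $F_j(Z)$ be the determinant, in a Chevalley basis, of the composite
\begin{equation}\label{E:Fj}
\g(\leq -j)\xrightarrow{\ \Ad(\exp Z)\ }\g\longrightarrow\g/\g(<j)=\g(\geq j).
\end{equation}
Set $F=\prod_{j\geq1}F_j$. This polynomial is defined over $\mathbb Q$, and over $\Z_{(p)}$ if $\lambda$ is restricted. The character of $L$ by which $F_j$ transforms is twice the sum of the roots of weight at least $j$. Hence
\begin{equation}\label{E:relinv}
F(\Ad(l)Z)=\chi(l)F(Z)\qquad(l\in L).
\end{equation}
Taking $l=\lambda(t)$ shows that $F$ is homogeneous of degree $(\lambda,\lambda)/2$.

\begin{lemma}\label{L:invariant}
Work over an algebraically closed field.
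\begin{enumerate}[\upshape 1.]
\item Let $\phi$ have cocharacter $\lambda$, and assume that $\lambda$ is restricted if the characteristic is $p$. Then $F(X)\neq0$.
\item Let $Z\in\g(2)$, and suppose some polynomial satisfying \eqref{E:relinv} is nonzero at $Z$. Let $n\in U$ have the same coordinates as $Z$ along the roots of weight $2$. If $n\in gUg^{-1}$, or if $Z\in\Ad(g)\lie u$, then $g\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $u^-(1)$ acts unipotently on the source and target of \eqref{E:Fj}, and $w$ maps $\g(\leq-j)$ onto $\g(\geq j)$. So \eqref{E:sl2} gives $F_j(X)\neq0$.

For the second statement, use the Bruhat decomposition to write $g\in P\sigma P$, with $\sigma$ in the Weyl group. Conjugating by $P$ changes the weight $2$ coordinates only by an element of $L$, so we may assume $g$ represents $\sigma$. Since $\lambda$ is even, every root $\alpha$ in the support of $Z$ then has $\la\alpha,\sigma\lambda\ra\geq2$. Some monomial of the polynomial is nonzero at $Z$, so $\chi$ is a sum of $(\lambda,\lambda)/2$ such roots. Thus $(\lambda,\sigma\lambda)\geq(\lambda,\lambda)$. This forces $\sigma\lambda=\lambda$, so $g\in L$.
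\end{proof}

\begin{lemma}\label{L:lift}
Let $\lambda$ be restricted, and let $\kappa$ be any algebraically closed field of characteristic $p$. Let $Z\in\g(2)_\kappa$ satisfy $F(Z)\neq0$. Then there is a homomorphism $\SL_2\to G$ over the Witt ring $W(\kappa)$, with cocharacter $\lambda$, whose element $X$ reduces to $Z$.
\end{lemma}

\begin{proof}
Lift $Z$ to $X\in\g(2)$ over $W(\kappa)$, and put $H=d\lambda(1)$. Over the fraction field, let $\mathsf K$ be the Killing form. Define $Y\in\g(-2)$ by requiring $\mathsf K(Y,\cdot)$ to be the value of $d\log F$ at $X$. For $A\in\lie l$, \eqref{E:relinv} gives
\[
\mathsf K([X,Y],A)=\mathsf K(Y,[A,X])=d\chi(A)=\mathsf K(H,A).
\]
So $\{Y,H,X\}$ is a Lie triple, and it defines $\phi$ over the fraction field.

By \eqref{E:sl2}, the map \eqref{E:Fj} for $X$ and $j=2$ sends $Y$ to $-X$. Its determinant is a unit, so $Y$ is integral. By Lemma~\ref{L:exp}, both $u(t)$ and $u^-(t)$ are integral for integral $t$. Hence $\phi$ extends over $W(\kappa)$.
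\end{proof}

\section{The building set as a fixed-point set}\label{S:fixed}

We return to a reductive group $G$ over $k$, and let $\phi$ be any nontrivial homomorphism. The element $w$ has finite order and preserves $\B(L)$, so it fixes a point there. Let $c(t)$ be the unit-speed line through that point in the direction of $\lambda$. Then $wc(t)=c(-t)$. Consider the Busemann functions
\[
b_\pm(x)=\lim_{t\to\infty}\bigl(d(x,c(\pm t))-t\bigr).
\]
Each element of $U(k)$ fixes $c(t)$ for large $t$, so $b_+$ is $U(k)$-invariant. Likewise $b_-$ is $U^-(k)$-invariant. Moreover
\begin{equation}\label{E:busemann}
b_\pm(wx)=b_\mp(x),\qquad b_+(x)+b_-(x)\geq0 .
\end{equation}
Equality holds in the second relation exactly when $x$ lies on a line parallel to $c$, that is, when $x\in\B(L)$.

Write $b$ for the common restriction of $b_-$ and $-b_+$ to $\B(L)$. It is the affine coordinate in the direction of $\lambda$, normalized by $b(wy)=-b(y)$. Elements of $L(k)$ shift $b$ by constants, so those commuting with $w$ preserve it. In particular $b$ is $C(k)$-invariant.

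\begin{theorem}\label{T:fixed}
Let $\phi$ be restricted. Then
\[
\B(Y,H,X)=\B(G)^{\phi(\SL_2(\R))}=\B(G)^{\phi(\SL_2(\Z))}.
\]
This set is nonempty, closed and convex. It lies in $\B(L)$, and $b$ vanishes on it.
\end{theorem}

\begin{proof}
First let $G$ be split. For $y\in\B(L)$ we have
\begin{equation}\label{E:chain}
u(1)\text{ fixes }y\ \Longrightarrow\ X\in\g_{y,0}\ \Longrightarrow\ u(\R)\text{ fixes }y .
\end{equation}
The first implication follows from the coordinates of weight $2$, and the second from Lemma~\ref{L:exp} applied to $\cG_y$. If these conditions hold, then \eqref{E:sl2} and \eqref{E:busemann} give
\[
b_-(y)=b_-(u(1)y)=b_+(u^-(1)y)\geq-b_-(u^-(1)y)=-b_-(y).
\]
So $b(y)\geq0$.

Now let $x\in\B(G)$, and suppose either that $X\in\g_{x,0}$ or that $u(1)$ fixes $x$. Write $x=ny$ with $n\in U(k)$ and $y\in\B(L)$. Conjugation by $n^{-1}$ does not change the weight $2$ coordinates of $X$ or of $u(1)$. Hence $X\in\g_{y,0}$ in either case, and
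\[
b_+(x)=-b(y)\leq0 .
\]
Applying $w$, we see that $b_-(x)\leq0$ if $Y\in\g_{x,0}$ or if $u^-(1)$ fixes $x$.

So at a point $x$ of any of the three sets, both Busemann functions are nonpositive. By \eqref{E:busemann} both vanish and $x\in\B(L)$. The three sets now coincide by \eqref{E:chain} and its analogue for $Y$, since $u(\R)$ and $u^-(\R)$ generate $\phi(\SL_2(\R))$.

For general $G$, apply this over a Galois splitting field $E$ and intersect with $\B(G)$, using Lemma~\ref{L:basechange}. Note that $\SL_2(\R)$ lies between the image of $\SL_2(\Z)$ and $\SL_2(\R_E)$. Finally, the fixed-point set of a compact group is nonempty, closed and convex.
\end{proof}

\section{Separability of the open orbit}\label{S:separable}

In this section $G$ is a simple adjoint group over an algebraically closed field $\kappa$ of characteristic $p$. The cocharacter $\lambda$ is nontrivial, even and restricted.

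\begin{proposition}\label{P:separable}
Assume that $G$ is simply laced if $p=2$, and not of type $G_2$ if $p=3$. If $X\in\g(2)$ and $F(X)\neq0$, then $[X,\lie l]=\g(2)$. The stabilizer of $X$ in $L$ is smooth, with reductive identity component.
\end{proposition}

\begin{proof}
The first assertion implies the second. Indeed, it shows that every orbit in the irreducible affine variety $\{F\neq0\}$ is open and separable. So this variety is a single orbit, and the stabilizer is smooth. Its identity component is reductive because the orbit is affine \cite{Richardson}.

By Lemma~\ref{L:lift}, $X$ comes from a homomorphism $\phi$, and $\lambda$ is also the cocharacter of a Lie triple in characteristic zero.

\emph{Very good primes.} Here $\g$ has a nondegenerate invariant form, and centralizers of elements of $\g$ are smooth \cite[I.5]{SS}. By Lemma~\ref{L:invariant}(2), the centralizer of $X$ lies in $P$. Hence $\ad X$ is injective on $\g(-2)$, and by duality $[X,\lie l]=\g(2)$.

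\emph{Type $F_4$ with $p=3$.} The group $G$ is the fixed group of an involution of the adjoint group of type $E_6$. The nonzero weights of the $(-1)$-eigenspace are the short roots of $G$. So $\phi$ remains even and restricted in $E_6$. The assertion follows from the one for $E_6$, by Lemma~\ref{L:invariant}(1) and on taking fixed vectors.

In the remaining cases $G$ is simply laced, and either it has type $A$ or $p\leq5$ is bad. We use the Bala-Carter classification in characteristic zero \cite[Ch.~8]{CM}. After conjugation by the Weyl group, $\lambda$ is the cocharacter of a distinguished triple in the Levi subgroup $M$ given by a set $\Pi$ of simple roots.

A distinguished triple of type $D_n$ ($n\geq 4$) or $E_n$ has a weight at least $10$, except for $D_4(a_1)$, whose largest weight is $6$. So each simple factor of $M$ has type $A_{n-1}$ with $n\leq p$, unless $p=5$, $G$ has type $E_8$, and $D_4(a_1)$ occurs. Since $G$ is simply laced, a root outside $M$ restricts to a minuscule or zero weight on each simple factor of $M$.

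\emph{The case $D_4(a_1)$.} The group $M$ has at most one other simple factor, of type $A_1$ or $A_2$. The largest weight of $D_4(a_1)$ on each $8$-dimensional module is $4$. So all weights on $\g$ are at most $4+2=6$. On $\g(2)$ the commutation relations give
\[
\prod_{i=1}^3\bigl(\ad X\,\ad Y-i(i+1)\bigr)=(\ad Y)^3(\ad X)^3=0 .
\]
As $2$, $6$ and $12$ are prime to $5$, the operator $\ad X\,\ad Y$ is invertible on $\g(2)$.

\emph{All factors of type $A$.} Map $\SL_2$ to each $\SL_n$ by $\Sym^{n-1}$, and then to $M$. This homomorphism has cocharacter $\lambda$. Since $n\leq p$, its nilpotent element is $X_0=\sum_{\beta\in\Pi}c_\beta X_\beta$ with all $c_\beta\neq0$. We first prove the assertion for $X_0$.

Write $\g=\lie m\oplus\lie n$, where $\lie n$ is the sum of the root spaces outside $M$. We have $[X_0,\lie t]=\lie m(2)$, because the differentials of the simple roots of an adjoint group are linearly independent.

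As a module for $\prod\SL_n$, the space $\lie n$ has only minuscule or zero weights on each factor. It is therefore a direct sum of tensor products of exterior powers $\bigwedge^i\kappa^n$ with $i<n\leq p$. Each of these exterior powers is a summand of a tensor power of $\kappa^n$. Good filtrations pass to tensor products and summands \cite[II.4]{Jantzen}. So the $\SL_2$-module $\lie n$ has a filtration with quotients $\Sym^{2j}\kappa^2$, where $j\leq p-1$. On such a quotient $X_0$ sends $x^jy^j$ to $jx^{j+1}y^{j-1}$, so it maps weight $0$ onto weight $2$. Thus $[X_0,\lie l]=\g(2)$.

It remains to show that the open orbit of $X_0$ is all of $\{F\neq0\}$. Let $L^\perp$ be the reduced identity component of $\ker\chi$. It contains the connected centre $S$ of $M$, which fixes $X_0$. Suppose the $L^\perp$-orbit of $X_0$ is not closed. By Kempf's theorem \cite[Theorem 3.4, Corollary 3.5]{Kempf}, there is a cocharacter $\mu$ of $L^\perp$ such that $\lim_{t\to0}\Ad(\mu(t))X_0$ exists outside the orbit, and such that the parabolic subgroup of $\mu$ contains the stabilizer of $X_0$.

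Conjugating within that parabolic subgroup, we may assume $\mu$ commutes with $S$. Then $\mu$ lies in $L\cap M=T$. The limit exists, so $\la\beta,\mu\ra\geq0$ for all $\beta\in\Pi$. But $(\lambda,\mu)=0$, and $\lambda$ is a combination of the coroots of $\Pi$ with positive coefficients. Hence $\la\beta,\mu\ra=0$ for all $\beta\in\Pi$, and the limit is $X_0$. This is a contradiction.

So the $L^\perp$-orbit is closed in a level set of $F$, and this level is nonzero by Lemma~\ref{L:invariant}(1). The $L$-orbit consists of the nonzero multiples of its points. As $F$ is homogeneous, the $L$-orbit is closed in $\{F\neq0\}$. It is also open, so it contains $X$.
\end{proof}

\section{The building of the centralizer}\label{S:building}

\begin{theorem}\label{T:building}
Let $\phi\colon\SL_2\to G$ be restricted, and assume \textup{(S)} if $p=2$. Then $C$ is reductive, and $\B(Y,H,X)$ is a building of $C$.
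\end{theorem}

\begin{proof}
\emph{Step 1: reductions.} It is enough to prove the statement for the adjoint group. The building set of $G$ is the product of the adjoint one with the Euclidean factor of $\B(G)$, by Lemma~\ref{L:basechange}. Since $\SL_2$ has no nontrivial homomorphism to the centre of $G$, the centralizer in $G$ is the preimage of the centralizer in the adjoint group. So $\B(C)$ acquires the same Euclidean factor.

The statement is also compatible with products and with Weil restriction along finite separable extensions. These operations commute with forming centralizers, buildings and the lattices $\g_{x,0}$.

Finally, we may replace $G$ by $G^\ev$. The two groups have the same $L$ and $C$, and $G^\ev$ is tame if $G$ is. By Theorem~\ref{T:fixed}, both building sets lie in $\B(L)$. There they are cut out by the same conditions on the root spaces of weight $\pm2$.

We may therefore assume that $G$ is absolutely simple and adjoint, and that $\phi$ is even and nontrivial. Proposition~\ref{P:separable} then applies to this root system and cocharacter, except when $p=3$ and $G$ has type $G_2$. In that case $\lambda$ has weight $2$ on the long simple root and $0$ on the short one. The derived group of $L$ is $\SL_2$, and it acts on $\g(2)$ with weights $\pm1,\pm3$.

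\emph{Step 2: $C$ is reductive.} This is standard in characteristic zero. In characteristic $p$ it follows from Lemmas~\ref{L:exp} and~\ref{L:invariant}(1) and Proposition~\ref{P:separable}. In the exceptional case, $X$ is semistable for the derived group of $L$ because $F(X)\neq0$. It is then stable, as there is no zero weight, and so $C$ is trivial.

\emph{Step 3: split groups.} By Lemma~\ref{L:minimal}, we must show that every nonempty closed convex $C(k)$-stable subset $\Omega$ of $\B(Y,H,X)$ is the whole set. Suppose $y'\in\B(Y,H,X)\setminus\Omega$. Let $y$ be the nearest point of $\Omega$, and let $z$ be the midpoint of $[y,y']$.

By Theorem~\ref{T:fixed}, this segment lies in the apartment of a split maximal torus $T$ of $L$. Put $\mu=y'-y$ and write $X=\sum c_\alpha X_\alpha$. Each affine function $\val(c_\alpha)+\alpha$ is nonnegative on the segment. If it vanishes at $z$, then $\alpha(\mu)=0$. Therefore
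\begin{equation}\label{E:X0}
X_0:=\sum_{\alpha(\mu)=0}c_\alpha X_\alpha\ \in\ X+\g(2)_{z,0+}.
\end{equation}
By Lemma~\ref{L:exp} and Section~\ref{SS:buildings}, $\phi$ extends to a homomorphism into $\cG_z$. Hence the reduction $\bar X\in\bar\g(2)$ satisfies $F(\bar X)\neq0$.

In the exceptional case, $\mu$ is orthogonal to $\lambda$ because $b(y)=b(y')=0$. So no root of weight $2$ vanishes on $\mu$. Then \eqref{E:X0} gives $\bar X=0$, a contradiction.

In all other cases, Proposition~\ref{P:separable} and \eqref{E:graded} give
\[
[X,\lie l_{z,r}]+\g(2)_{z,r+}=\g(2)_{z,r}\qquad\text{for all }r.
\]
For $r>0$ and $A\in\lie l_{z,r}$, the Moy-Prasad isomorphism provides an element of $L(k)_{z,r}$ that acts on $\g_{z,0}$ as $1+\ad A$ modulo $\g_{z,r+}$. By successive approximation, the $L(k)_{z,0+}$-orbit of $X$ is $X+\g(2)_{z,0+}$. Thus $X=\Ad(g)X_0$ for some $g\in L(k)_{z,0+}$. Such an element fixes a neighbourhood of $z$ in $\B(L)$.

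Let $S$ be the largest subtorus of $T$ killed by all roots vanishing on $\mu$. Then $\mu\in X_*(S)\otimes\RR$, and $S$ fixes $X_0$. So $gSg^{-1}\subset C$ by Lemma~\ref{L:exp}. The group $gS(k)g^{-1}$ preserves $\Omega$, and it acts cocompactly by translations on the flat
\[
g\bigl(z+X_*(S)\otimes\RR\bigr).
\]
The distance to $\Omega$ is convex, so it is constant on this flat. But the flat contains a neighbourhood of $z$ in $[y,y']$. On that segment the distance to $\Omega$ is the distance to $y$, which is not constant. This contradiction proves the theorem for split groups.

\emph{Step 4: descent.} Let $E/k$ be a finite Galois extension splitting $G$. By Step 3 and Lemma~\ref{L:minimal}(2), the identifications of $\B_E(C)$ with $\B_E(Y,H,X)$ form a nonempty real affine space. The finite group $\Gal(E/k)$ acts affinely on it, so there is a Galois-equivariant identification. If $E/k$ is tame, taking fixed points and using Lemma~\ref{L:basechange} gives the result.

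We can choose $E/k$ tame unless $p=3$ and $G$ is trialitarian. In that case the weighted diagram of $\lambda$ is invariant under triality. Being even and restricted, it has label $2$ at the central node and $0$ elsewhere. Then $\dim L=10$ and $\dim\g(2)=8$, so the reductive group $C$ has dimension $2$ and is a torus. For a torus, $\B_E(C)^{\Gal(E/k)}=\B(C)$ even if $E/k$ is wild. So $\B(Y,H,X)$ corresponds to a nonempty convex $C(k)$-stable subset of the Euclidean space $\B(C)$. It is therefore all of $\B(C)$.
\end{proof}

\begin{corollary}
Let $k$ have characteristic zero and let $p\geq h$. Then for every connected reductive $G$ and every Lie triple,
\[
\B(Y,H,X)=\B(G)^{\phi(\SL_2(\R))}\cong\B(C).
\]
The maximal facets of the building set have dimension equal to the split rank of $C$.
\end{corollary}

\begin{proof}
All weights are at most $2h-2$, so $\phi$ is restricted. If $p=2$, all simple factors have type $A_1$, so (T) and (S) hold.
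\end{proof}

\section{Necessity of the hypotheses}\label{S:converse}

From now on $k$ has characteristic zero.

\begin{theorem}\label{T:converse}
\leavevmode
\begin{enumerate}[\upshape 1.]
\item Suppose $\g(2p)\neq0$. Then for some finite extension $E/k$, the set $\B_E(Y,H,X)$ is neither a building of $C$ nor the fixed-point set of $\phi(\SL_2(\R_E))$. If $p\geq5$ is good for $G$, one can take $E=k$.
\item Suppose $p=2$ and $\g(4)=0$, and that \textup{(S)} fails. Then for some finite extension $E/k$, the set $\B_E(Y,H,X)$ is not a building of $C$.
\end{enumerate}
\end{theorem}

For the first part it suffices to find a point
\begin{equation}\label{E:badpoint}
y\in\B_E(Y,H,X)\cap\B_E(L)\quad\text{with}\quad b(y)<0 .
\end{equation}
Indeed, $wy$ also lies in the building set, and $b(wy)>0$. So $w$ does not fix $y$. Moreover, the points of $\B_E(Y,H,X)\cap\B_E(L)$ with $b=b(y)$ form a proper closed convex $C(E)$-stable subset of the building set. Lemma~\ref{L:minimal} then applies.

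For any $\phi$ there is a point $y_0\in\B(L)$ fixed by $\phi(\SL_2(\R))$. To obtain one, take a fixed point of $\phi(\SL_2(\R_{k'}))\rtimes\Gal(k'/k)$ for a large unramified extension $k'$. It is fixed by $\lambda(\R_{k'}^\times)$, so it lies in $\B(L)$ \cite[3.6.1]{Tits}. We have $b(y_0)=0$. The coordinates of weight $\pm2$ of $u(1)$ and $u^-(1)$ show that $y_0\in\B(Y,H,X)$.

\subsection{Even homomorphisms into simple groups}\label{SS:simple}
Let $G$ be split, simple and adjoint, and let $\phi$ be even with $\g(2p)\neq0$. Let $\cG$ be a Chevalley model whose maximal torus contains $\lambda$. Let $F^*$ be a rational multiple of $F$ whose coefficients are $p$-integral and not all divisible by $p$.

\begin{lemma}\label{L:unstable}
Let $\phi$ be defined over $K$. If $u(1)\in\cG(\cO)$, then $F^*(X)$ is not a unit.
\end{lemma}

\begin{proof}
Let $\zeta\in K$ be a primitive $2p$th root of unity, and put $s=\lambda(\zeta)$. Every root takes a $p$th root of unity as its value on $s$, so $s$ reduces to the identity. Since $\zeta\neq\zeta^{-1}$, a conjugation in $\SL_2$ gives $su(1)=asa^{-1}$ for some $a\in G(K)$.

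Let $Z$ be the connected centralizer of $s$. Its roots include those of weights $\pm2p$. So $aZP/P$ is a complete subvariety of $G/P$ of positive dimension. The points of $G/P$ that reduce to the base point lie in the affine open set $U^-P/P$, which contains no such subvariety. Hence $aZP/P$ has a point $gP$ with $g\in\cG(\cO)$ and $\bar g\notin\bar P$.

Write $g=azq$ with $z\in Z(K)$ and $q\in P(K)$. Since $s$ is central in $L$,
\[
g^{-1}su(1)g=q^{-1}sq\in sU(K).
\]
The left side is integral, so reduction gives $\bar g^{-1}\overline{u(1)}\,\bar g\in\bar U$. If $F^*(X)$ were a unit, Lemma~\ref{L:invariant}(2) over $\kappa$ would give $\bar g\in\bar P$, a contradiction.
\end{proof}

Let $B$ be the invariant form on $\g$ for which $n_\alpha:=B(X_\alpha,X_{-\alpha})$ equals $1$ on long roots. Then $n_\alpha\in\{1,2,3\}$ for all $\alpha$. We call $p$ \emph{special} if it divides some $n_\alpha$. This happens for $p=2$ in types $B$, $C$ and $F_4$, and for $p=3$ in type $G_2$.

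\begin{lemma}\label{L:generic}
Suppose that $p$ is not special, or that $\phi$ is principal. Then there is an $L(\bar k)$-conjugate $\{Y',H,X'\}$ of the triple that is defined and integral over an unramified extension of $k$, with $F^*(X')$ a unit.
\end{lemma}

\begin{proof}
In the principal case, write $\lambda=\sum c_\beta\beta^\vee$ over the simple roots, with $c_\beta\in\Z$. Take $X'=\sum X_\beta$ and $Y'=\sum c_\beta X_{-\beta}$. By \eqref{E:relinv} the polynomial $F^*$ is a monomial, so $F^*(X')$ is a unit.

Now suppose $p$ is not special. The form $B$ identifies a coroot $\alpha^\vee$ with $n_\alpha\alpha$. So it identifies $\lambda$, which lies in the coroot lattice, with a character $\chi_1$ of $L$. We have $d\chi_1=B(H,\cdot)$ on $\lie l$, and $\chi=N\chi_1$ where $N$ is the positive integer with $\mathsf K=NB$.

We claim that $\chi_1$ is trivial on $G^\phi$. It suffices to consider a semisimple element $t\in G^\phi$. Its connected centralizer $G_t$ contains $t$ and $\phi(\SL_2)$. Choose a maximal torus of $G_t$ containing $\lambda$. Then $\lambda$ is an integral combination of coroots of $G_t$. So on this torus $\chi_1$ is an integral combination of roots of $G_t$, and these are trivial on $t$.

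The $L$-orbit of $X$ is open in $\g(2)$, with stabilizer $G^\phi$. By the claim, $\Ad(l)X\mapsto\chi_1(l)$ defines a rational function $f$ on $\g(2)$. Its $N$th power is proportional to $F^*$, so $f$ is a polynomial. Scale it so that $f^N=F^*$. By Gauss's lemma its coefficients are integral.

Over a large enough unramified extension, choose an integral point $X'$ of the open orbit with $F^*(X')$ a unit. Let $\{Y',H,X'\}$ be the corresponding triple. For $A\in\lie l$, at the point $X'$ we have
\[
(d\log f)([A,X'])=B(H,A)=B(Y',[A,X']).
\]
So $B(Y',\cdot)=d\log f$ on $\g(2)$, and this linear form is integral. As the $n_\alpha$ are units, $Y'$ is integral.
\end{proof}

Under the hypothesis of Lemma~\ref{L:generic} we can now produce a point as in \eqref{E:badpoint}. Let $o$ be the point of $\B(L)$ corresponding to $\cG$. For $y\in\B_E(L)$, choose $l\in L(K)$ that conjugates $\cG$ to $\cG_y$, as in Section~\ref{SS:buildings}. Use the metric given by $(\cdot,\cdot)$. By \eqref{E:relinv},
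\[
\val F^*(\Ad(l)^{-1}X)=|\lambda|\,b(y)+m
\]
for a constant $m$. Lemma~\ref{L:unstable}, applied to the conjugate of $\phi$ given by $y=y_0$, shows that $m>0$.

Now take $E$ and $l\in L(E)$ with $X=\Ad(l)X'$, where $X'$ is as in Lemma~\ref{L:generic}. The point $y=l\cdot o$ lies in $\B_E(Y,H,X)$, and the left side above is zero there. Hence $b(y)<0$.

\subsection{General homomorphisms}
The next lemma disposes of the special primes.

\begin{lemma}\label{L:subgroup}
Suppose $\g(2p)\neq0$. Over $\bar k$ there is a connected reductive subgroup $M$ of maximal rank containing $\phi(\SL_2)$, with a simple factor $M_1$ such that
\begin{itemize}
\item $\phi$ is even in $M_1$ and $\lie m_1(2p)\neq0$, and
\item either $p$ is not special for $M_1$, or $\phi$ is principal in $M_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M$ of least dimension among the connected reductive subgroups of maximal rank that contain $\phi(\SL_2)$ and have $\lie m(2p)\neq0$. Then $M=M^\ev$. Let $M_1$ be a simple factor with $\lie m_1(2p)\neq0$. Suppose that $p$ is special for $M_1$ and that $\phi$ is not principal in it.

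In type $G_2$ only the principal triple has weight $6$, so $p=2$. We contradict minimality by finding a proper subgroup of maximal rank in $M_1$ that contains the image of $\phi$ and still has weight $4$.

In type $C$, the natural module is a reducible $\SL_2$-module. It is an orthogonal sum of irreducibles of even dimension and of pairs of irreducibles of odd dimension. So $\phi$ maps to a proper product of symplectic and general linear groups. Some irreducible has dimension at least $3$, and its factor has weight $4$.

In type $B$, evenness makes the natural module an orthogonal sum of irreducibles of odd dimension. There is an odd number of them, hence at least three. Split off a smallest one, $V_0$. Then $\phi$ maps to $\SO(V_0)\times\SO(V_0^\perp)$. The second factor involves two largest irreducibles, so it has weight $4$.

In type $F_4$, each nonzero even triple that is not principal is principal in a subsystem of type $A_2$, $\tilde A_2$, $B_3$, $A_2+\tilde A_2$, $C_3+A_1$ or $B_4$ \cite{Sommers}. Each of these has weight $4$.
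\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:converse}(1)]
Extend $k$ so that the group $M$ of Lemma~\ref{L:subgroup} is defined and split. Its building embeds in that of $G$, with $\lie m_{y,0}\subset\g_{y,0}$. On the building of $L\cap M$, the function $b$ is a positive linear combination of the corresponding functions for the simple factors on which $\phi$ is nontrivial. Take the point constructed in Section~\ref{SS:simple} in the factor $M_1$, and a point of the form $y_0$ in each other factor. The resulting point satisfies \eqref{E:badpoint}.

Now let $p\geq5$ be good for $G$. As in Step 1 of Theorem~\ref{T:building}, we may assume that $G$ is absolutely simple, and then it splits over a tame extension. Since $p$ is not special for any group, we may take $M=G^\ev$. The prime $p$ is also good for $M_1$.

The only extension that might be wild is the one needed to conjugate $X'$ to $X$. The conjugating elements form a torsor under the centralizer of $\phi$ in the adjoint group of $M_1$. The component group of this centralizer is a $2$-group, $S_3$, $S_4$ or $S_5$, the last only in type $E_8$ \cite{CM}. So its order is prime to $p$, and wild inertia fixes a component of the torsor. That component is defined over a tame extension. By Steinberg's theorem, it has a point after a further unramified extension.

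Thus \eqref{E:badpoint} holds over a tame Galois extension $E$. The circumcentre of the Galois orbit of $y$ still satisfies \eqref{E:badpoint}, and it lies in $\B(G)$. So we may take $E=k$.
\end{proof}

\subsection{Residual characteristic two}

\begin{proof}[Proof of Theorem~\ref{T:converse}(2)]
By Step 1 of Theorem~\ref{T:building} and Lemma~\ref{L:minimal}, it suffices to treat one simple factor of $G^\ev$ that violates (S). Its weighted diagram has a single nonzero label, equal to $2$, at a node with coefficient $1$ in the highest root. So we may assume that $G=\Sp_{2n}$ with partition $(2^n)$, or that $G=\SO_{2n+1}$ with partition $(3,1^{2n-2})$. In both cases $n\geq2$.

Choose $E$ so that all the forms below are split, its residue field has more than two elements, and its uniformizer $\varpi$ satisfies $\val(\varpi)<\val(2)$. Suppose $\B_E(Y,H,X)$ is a building of $C$. Then each of its points is fixed by $S(\R_E)$ for some maximal split torus $S$ of $C$. If the point is given by a lattice $\Lambda$ in the natural module $V$, then $\Lambda$ is the direct sum of its intersections with the weight spaces of $S$. We exhibit a point of the building set for which this fails for every $S$.

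In the symplectic case, $V=E^2\otimes N$ and $C=\SO(N)$. Here $N$ has a symmetric bilinear form $\la\cdot,\cdot\ra$ and a basis of hyperbolic pairs $e_{\pm i}$, together with a vector $e_0$ with $\la e_0,e_0\ra=1$ if $n$ is odd. Let $\Lambda_N$ be spanned by
\[
e=e_{-1}+\tfrac{\varpi}{2}e_1
\]
and the basis vectors other than $e_{-1}$. It is self-dual, so $\Lambda=\R_E^2\otimes\Lambda_N$ gives a point fixed by $\phi(\SL_2(\R_E))$. By Theorem~\ref{T:fixed} this point is in the building set.

The weight spaces of $S$ on $N$ are isotropic lines, together with one anisotropic line orthogonal to them if $n$ is odd. Suppose $\Lambda_N$ were the sum of its intersections with these lines. Then every value $\la v,v\ra$ on $\Lambda_N$ would be congruent modulo $2$ to a unit times a square. But $\la e,e\ra=\varpi$.

In the orthogonal case, $V=V_3\perp N$ and $C=\SO(N)$. Choose bases $f_1,e_0,f_{-1}$ of $V_3$ and $e_{\pm i}$ of $N$. We arrange that $f_{\pm1}$ and each $e_{\pm i}$ are hyperbolic pairs, that the quadratic form takes the value $1$ on $e_0$, and that
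\[
u(t)e_0=e_0+2tf_1,\qquad u(t)f_{-1}=f_{-1}-te_0-t^2f_1 .
\]
The formulas for $u^-(t)$ are symmetric to these. Let $\Lambda$ be spanned by
\[
e=e_{-1}-\tfrac12e_0-\tfrac14e_1
\]
and the basis vectors other than $e_{-1}$. It is the image of the standard lattice under the unipotent isometry $e_0\mapsto e_0+e_1$, $e_{-1}\mapsto e$, so it defines a hyperspecial point. Since $u(t)e=e-tf_1$, and similarly for $u^-(t)$, the lattice is stable under $\phi(\SL_2(\R_E))$.

The zero weight space of every $S$ is $V_3$, and the other weight spaces span $N$. The projection of $e$ to $V_3$ is $-\frac12e_0$, which is not in $\Lambda$. This completes the proof.
\end{proof}

\begin{example}\label{Ex}
Let $\phi=\Sym^{n-1}\colon\SL_2\to\GL_n$, so that $\B(C)$ is a line.

Take $n=p+1$. The lattice $\Sym^p\R^2$ is stable under $\SL_2(\R)$, and so is its sublattice spanned by $x^p$, $y^p$ and $p\,\Sym^p\R^2$. They are not homothetic, so the fixed-point set is larger than a line. Thus the bound $p\geq h$ cannot be lowered for the fixed-point set either.

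Take instead $n=2p$, and suppose $\lie f\neq\mathbb F_p$. By Steinberg's tensor product theorem, $\Sym^{2p-1}\lie f^2$ is an irreducible module for $\SL_2(\lie f)$. So the fixed-point set is a line, although $\g(2p)\neq0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BMNY}
T.~Bernstein, J.-J.~Ma, M.~Nevins and J.~W.~Yap, \emph{Nilpotent orbits of orthogonal groups over $p$-adic fields, and the DeBacker parametrization}, arXiv:1808.03593.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{CM}
D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem{DeBacker}
S.~DeBacker, \emph{Parametrizing nilpotent orbits via Bruhat-Tits theory}, Ann. of Math. (2) \textbf{156} (2002), 295--332.

\bibitem{GO}
R.~Gotou and Y.~Okuyama, \emph{Semistable reductions and minimalities of invariants for group scheme actions on projective schemes}, arXiv:2604.25659.

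\bibitem{Jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{KP}
T.~Kaletha and G.~Prasad, \emph{Bruhat-Tits theory: a new approach}, Cambridge Univ. Press, 2023.

\bibitem{Kempf}
G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem{Landvogt}
E.~Landvogt, \emph{Some functorial properties of the Bruhat-Tits building}, J. Reine Angew. Math. \textbf{518} (2000), 213--241.

\bibitem{McNinch05}
G.~J.~McNinch, \emph{Optimal $\mathrm{SL}(2)$-homomorphisms}, Comment. Math. Helv. \textbf{80} (2005), 391--426.

\bibitem{McNinch21}
G.~J.~McNinch, \emph{Nilpotent elements and reductive subgroups over a local field}, Algebr. Represent. Theory \textbf{24} (2021), 1479--1522.

\bibitem{PY}
G.~Prasad and J.-K.~Yu, \emph{On finite group actions on reductive groups and buildings}, Invent. Math. \textbf{147} (2002), 545--560.

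\bibitem{Premet}
A.~Premet, \emph{Nilpotent orbits in good characteristic and the Kempf-Rousseau theory}, J. Algebra \textbf{260} (2003), 338--366.

\bibitem{Richardson}
R.~W.~Richardson, \emph{Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. \textbf{9} (1977), 38--41.

\bibitem{Seitz}
G.~M.~Seitz, \emph{Unipotent elements, tilting modules, and saturation}, Invent. Math. \textbf{141} (2000), 467--502.

\bibitem{Sommers}
E.~Sommers, \emph{A generalization of the Bala-Carter theorem for nilpotent orbits}, Internat. Math. Res. Notices (1998), no.~11, 539--562.

\bibitem{SS}
T.~A.~Springer and R.~Steinberg, \emph{Conjugacy classes}, in Seminar on algebraic groups and related finite groups, Lecture Notes in Math. 131, Springer, 1970, 167--266.

\bibitem{Testerman}
D.~M.~Testerman, \emph{$A_1$-type overgroups of elements of order $p$ in semisimple algebraic groups and the associated finite groups}, J. Algebra \textbf{177} (1995), 34--76.

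\bibitem{Tits}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, Amer. Math. Soc., 1979, 29--69.

\end{thebibliography}

\end{document}
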